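\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nv}{\nabla^{\mathsf{v}}}
\newcommand{\nh}{\nabla^{\mathsf{h}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
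\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{Asymptotically harmonic manifolds without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the horospherical foliation of any compact asymptotically harmonic manifold is real analytic away from the zeros of a Killing tensor. We deduce that if the horospheres are minimal, then Euclidean growth of the volume density along a single geodesic ray avoiding these zeros forces the manifold to be flat.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold of dimension $n$ with no conjugate points. One says that $M$ is \emph{asymptotically harmonic} when all horospheres in its universal cover have the same constant mean curvature $h\geq 0$. The compact ones are expected to be flat when $h=0$ and rank one locally symmetric when $h>0$.

The known proofs of local symmetry pass through a theorem of Foulon and Labourie~\cite{FL92}: if the geodesic flow is Anosov, then the horospherical foliation is smooth. The theorems of Benoist, Foulon, and Labourie~\cite{BFL92} and of Besson, Courtois, and Gallot~\cite{BCG95} then apply. Our first result is a regularity theorem that needs no hyperbolicity and no assumption on curvature, rank, or focal points. For a unit vector $v$, let $U(v)$ be the second fundamental form of the unstable horosphere with normal $v$. A \emph{Killing tensor} is a smooth function on $TM$ which is a homogeneous polynomial on each fiber and is invariant under the geodesic flow. Manifolds are connected and $n\geq 3$ throughout.

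\begin{theorem}
\label{thm:main}
If $(M,g)$ is a compact asymptotically harmonic manifold, then there is a nonzero Killing tensor $P\geq 0$ such that $U$ is real analytic on $\{v\in SM: P(v)\neq 0\}$ and $P(\nabla b)$ is constant for every Busemann function $b$.

If the geodesic flow is topologically transitive, or if $h>0$, then $P$ is constant on $SM$ and $U(v)$ is a polynomial in $v$ with real analytic coefficients.
\end{theorem}

We apply this to the case $h=0$, in which the geodesic flow has zero entropy and the route through Anosov flows is closed. Let $\theta(v,r)$ be the volume density in polar coordinates on the universal cover. Then $\theta(v,r)\geq \theta_h(r)$, where $\theta_h$ is the density of the space of constant curvature with the same $n$ and $h$. In particular $\theta_0(r)=r^{n-1}$.

\begin{theorem}
\label{thm:main2}
Let $(M,g)$ be a compact asymptotically harmonic manifold with $h=0$, and let $P$ be as in Theorem~\ref{thm:main}. If there is one vector $v\in SM$ with $P(v)\neq 0$ and
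\begin{align*}
\liminf_{r\rightarrow\infty} \frac{\theta(v,r)}{r^{n-1}}<\infty,
\end{align*}
then $(M,g)$ is flat.
\end{theorem}

The growth condition holds, for instance, if the stable Jacobi fields along $\gamma_v$ are bounded for $t\geq 0$. The set $\{P\neq 0\}$ is open, dense, and of full measure. Together with known results for $h>0$ this gives:

\begin{corollary}
\label{cor:main}
Suppose $(M,g)$ is a compact asymptotically harmonic manifold which is neither flat nor rank one locally symmetric. Then $\theta(v,r)/\theta_h(r)\rightarrow\infty$ for all $v$ in an open dense subset of $SM$ of full measure.
\end{corollary}

These results fall short of the full classification: we do not show that $h=0$ alone implies flatness. That statement is equivalent to Theorem~\ref{thm:main2} with the condition $P(v)\neq0$ deleted. Indeed, if $M$ has minimal horospheres then so does $M\times S^1$, and the density along the circles is Euclidean.

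Zimmer~\cite{zimmer11} obtained the classification for compact manifolds without focal points, and later~\cite{zimmer12} under the assumption of Gromov hyperbolicity or purely exponential volume growth. Knieper and Peyerimhoff~\cite{KP15} treated rank one. In the absence of focal points the case $h=0$ is immediate, because $U$ is semidefinite with trace zero. In general $U$ has no sign. Harmonic manifolds with $h=0$ are flat by work of Ranjan and Shah~\cite{RS02} and Nikolayevsky~\cite{nikolayevsky05}, which depends on $\theta$ being independent of $v$. Flatness of all asymptotically harmonic manifolds with $h=0$ is asserted in the preprint~\cite{shah17}. We know of no published proof, and we do not use that assertion.

The work closest to Theorem~\ref{thm:main} is Wan's recent proof of the Lichnerowicz conjecture for compact harmonic manifolds. Wan~\cite[Section 4]{wan26} characterizes $U(v)$ by the determinant of a Jacobi tensor, and deduces that on a harmonic manifold $U$ is analytic on some nonempty open set. We start from the same characterization, but we study all of its complex solutions. They form a branched covering whose branch points and poles lie over a flow invariant hypersurface. An integral identity of Pestov type, applied to the logarithm of an equation of this hypersurface, turns the equation into a Killing tensor.

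For Theorem~\ref{thm:main2} we differentiate Busemann functions twice with respect to their direction. The second derivatives show that the average size of the stable Jacobi tensor is the same along all geodesics asymptotic to a given one. This produces enough test functions to prove that $\pi_1(M)$ has polynomial growth.

\section{Preliminaries}

From now on $(M,g)$ is compact and asymptotically harmonic, $\wt{M}$ is its universal cover, $\Gamma$ is the deck group, and $m=n-1$. The geodesic with initial vector $v$ is $\gamma_v$, the generator of the geodesic flow is $X$, and $R$ is the Jacobi operator.

\subsection{Riccati solutions and Busemann functions}
Let $U_T(v)$ be the second fundamental form at $\gamma_v(0)$ of the sphere in $\wt M$ centered at $\gamma_v(-T)$. As $T\rightarrow\infty$ these symmetric endomorphisms of $v^\bot$ decrease to $U(v)$, and
\begin{align*}
XU+U^2+R=0,
\end{align*}
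see Green~\cite{green58}. We set $U(v)v=0$. By assumption $\tr U\equiv h$. Dini's theorem applied to the traces shows that $U_T\rightarrow U$ uniformly, so $U$ is continuous~\cite[Lemma 4.3]{zimmer11}. For $v\in S_x\wt{M}$ define
\begin{align*}
b_v(y)=\lim_{T\rightarrow\infty} d(y,\gamma_v(-T))-T.
\end{align*}

\begin{lemma}
\label{lem:basic}
Let $v\in S_x\wt M$.
\begin{enumerate}
\item The function $b_v$ is smooth, $\nabla b_v(x)=v$, $\norm{\nabla b_v}=1$, $\Hess b_v=U(\nabla b_v)$, and $\Delta b_v=h$.
\item If $w=\nabla b_v(y)$, then $b_w=b_v-b_v(y)$.
\item Let $W$ be a symmetric endomorphism of $v^\bot$ and let $E$ be the Jacobi tensor along $\gamma_v$ with $E(0)=Id$ and $E'(0)=W$. Then $\det E(t)\equiv e^{ht}$ if and only if $W=U(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $d(\cdot,\gamma_v(-T))-T$ have locally bounded Hessians, so they converge in $C^1$ on compact sets. As $U_T\rightarrow U$ uniformly, they converge in $C^2$. This and elliptic regularity give (1).

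The integral curves of $\nabla b_v$ are geodesics, so $b_v(\gamma_w(-T))=b_v(y)-T$. Since $b_v$ is $1$-Lipschitz, $b_v-b_v(y)\leq b_w$. The difference is harmonic and vanishes at $y$, which proves (2).

If $W=U(v)$, then $(\log\det E)'=\tr U=h$. Conversely, suppose $\det E(t)\equiv e^{ht}$. The Jacobi tensor $E(t)\int_{-T}^t(E^*E)^{-1}$ vanishes at $-T$, and hence
\begin{align*}
U_T(v)=W+\left(\int_{-T}^0 (E^*E)^{-1}dt\right)^{-1}\geq W.
\end{align*}
So $U(v)-W$ is positive semidefinite and has trace zero.
\end{proof}

With $W=U(v)$, the same formula for Jacobi tensors gives
\begin{align}
\label{eq:density}
\theta(v,r)=e^{hr}\det\int_0^r (E^*E)^{-1}dt.
\end{align}
The bound $\theta\geq\theta_h$ follows from Minkowski's determinant inequality.

\begin{lemma}
\label{lem:analytic}
$M$ has a real analytic atlas in which $g$ is real analytic.
\end{lemma}

\begin{proof}
Choose $v_a\in S_x\wt M$, $1\leq a\leq n(n+1)/2$, so that the $v_a\otimes v_a$ are a basis of the symmetric tensors and $v_1,\dots,v_n$ are a basis of $T_x\wt M$. Put $b_a=b_{v_a}$ and use $b_1,\dots,b_n$ as coordinates near $x$. The linear equations $g^{ij}\partial_ib_a\partial_jb_a=1$ express the $g^{ij}$ as rational functions of the first derivatives of the $b_a$. In these coordinates the equations $\Delta b_a=h$ read
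\begin{align*}
g^{ij}\partial_i\partial_j b_a+h\sum_i\partial_i b_a=h.
\end{align*}
This is an analytic quasilinear elliptic system for the $b_a$. By~\cite{morrey58} its smooth solutions are analytic, and therefore so is $g$. Every Busemann function is then analytic in this chart, so any two such charts are compatible.
\end{proof}

\subsection{A criterion for flatness}
The next lemma uses the averaging argument of Coulhon and Saloff-Coste~\cite{CSC93}.

\begin{lemma}
\label{lem:growth}
Suppose there is a constant $C$ such that for every $L\geq1$ some $w\in C_c^\infty(\wt M)$ satisfies
\begin{align*}
\int\abs{w}\leq CL^n,\qquad \int w^2\geq C^{-1}L^n,\qquad \int\norm{\nabla w}^2\leq CL^{n-2}.
\end{align*}
Then $(M,g)$ is flat.
\end{lemma}

\begin{proof}
Constants below do not depend on $L$. Fix a ball $B\subset\wt M$ whose translates cover $\wt M$, and let $a(\gamma)$ be the mean of $w$ over $\gamma B$. Fix a finite symmetric generating set of $\Gamma$. By the Poincar\'e inequality on balls of a fixed radius, for large $L$ we have
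\begin{align*}
\norm{a}_1\leq C_1L^n,\qquad \norm{a}_2^2\geq C_1^{-1}L^n,\qquad \norm{a(\cdot\, s)-a}_2\leq C_1L^{-1}\norm{a}_2
\end{align*}
for every generator $s$. Let $S$ be the set of elements of word length at most $L/(2C_1)$, and let $\bar a$ be the average of $a(\cdot\,\gamma)$ over $\gamma\in S$. Then $\norm{\bar a-a}_2\leq\norm{a}_2/2$, so
\begin{align*}
\tfrac14\norm{a}_2^2\leq\norm{\bar a}_2^2\leq \norm{a}_1^2/\abs{S}.
\end{align*}
Thus $\abs{S}\leq 4C_1^3L^n$ and $\Gamma$ has polynomial growth. A compact Riemannian manifold without conjugate points whose fundamental group has polynomial growth is flat. This is a theorem of Lebedeva~\cite{lebedeva05}, which builds on those of Gromov~\cite{gromov81} and of Burago and Ivanov~\cite{BI94}.
\end{proof}

\section{Reduction to an invariant hypersurface}
\label{sec:hypersurface}

In this section we confine the singularities of $U$ to the zeros of a fiberwise polynomial. We regard $1$-forms on $M$ as functions on $TM$. The facts about complex analytic sets that we use can be found in~\cite{chirka89}.

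\begin{proposition}
\label{prop:darboux}
There are a smooth $1$-form $\ell$ on $M$ and a smooth function $P_0\geq0$ on $TM$, which is a homogeneous polynomial on each fiber, such that:
\begin{enumerate}
\item locally over $M$, $P_0$ is the product of a nonzero real analytic function and a positive smooth function on $M$,
\item $XP_0=\ell P_0$,
\item $U$ is real analytic on $\{P_0\neq0\}\subset SM$.
\end{enumerate}
\end{proposition}

Let $M_\CC$ be a connected complexification of $M$, with a conjugation whose fixed set is $M$, on which $g$ extends to a nondegenerate holomorphic metric. Define
\begin{align*}
\cQ&=\{v\in TM_\CC: g(v,v)=1\},\\
\cN&=\{(v,W): v\in\cQ_x,\ W\in\End(T_xM_\CC)\text{ is $g$-symmetric},\ Wv=0\}.
\end{align*}
Let $\overline{\cQ}\subset\PP(TM_\CC\oplus\CC)$ be the bundle of projective quadrics containing $\cQ$. It is a complex manifold of dimension $2n-1$. We view $\cN$ inside the fiber product
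\begin{align*}
\mathcal{P}=\overline{\cQ}\times_{M_\CC}\PP(\End TM_\CC\oplus\CC).
\end{align*}

The geodesic equation and the equation $W'+W^2+R=0$ define a holomorphic vector field $\widehat X$ on $\cN$. Let
\begin{align*}
\cY=\{(v,W)\in\cN:\widehat X^k(\tr W-h)=0\text{ for all }k\geq0\}.
\end{align*}
Equivalently, $(v,W)\in\cY$ when the Jacobi tensor with initial data $(Id,W)$ has determinant $e^{ht}$ for small $t$. In local coordinates the defining equations are polynomials in $(v,W)$ with coefficients holomorphic in $x$. So the closure of $\cY$ in $\mathcal P$ is an analytic set. Jacobi tensors along real geodesics are analytic in $t$. Hence, by Lemma~\ref{lem:basic}(3), \emph{the set of real points of $\cY$ is exactly the graph $\cG$ of $U$.}

Let $\overline{\cZ}$ be the smallest analytic subset of $\mathcal P$ containing $\cG$, and put $\cZ=\overline{\cZ}\cap\cN\subset\cY$. These sets are invariant under conjugation.

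\begin{lemma}
\label{lem:cover}
There is a nowhere dense analytic set $\cB\subset\overline{\cQ}$ such that $\cQ\setminus\cB$ is the largest open subset of $\cQ$ over which $\cZ$ is a finite unramified covering. The set $\cB\cap\cQ$ is invariant under the local complex geodesic flow.
\end{lemma}

\begin{proof}
Each irreducible component of $\overline{\cZ}$ contains a point of $\cG$ at which $\overline{\cZ}$ is smooth. Otherwise the other components and the singular locus would form a smaller analytic set containing $\cG$. In particular $\cZ$ is dense in $\overline{\cZ}$.

Near such a point, the real points of $\overline{\cZ}$ form a real analytic manifold whose dimension is the complex dimension of the component. This manifold is an open subset of $\cG$, which projects homeomorphically to $SM$. So the component has dimension $2n-1$. By the constant rank theorem its projection to $\overline{\cQ}$ has rank $2n-1$ somewhere. Moreover $\widehat X$ is tangent to this real manifold, so by the identity theorem it is tangent to the component. Thus the local flow of $\widehat X$ preserves $\cZ$.

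The singular points of $\overline{\cZ}$, the critical points of the projection, and the points of $\overline{\cZ}\setminus\cZ$ together form a nowhere dense analytic subset of $\overline{\cZ}$. Let $\cB$ be its image in $\overline{\cQ}$. The projection is proper, so by Remmert's theorem $\cB$ is analytic, of dimension at most $2n-2$. Over $\cQ\setminus\cB$ the set $\cZ$ is a finite unramified covering. Conversely, if $\cZ$ is such a covering over an open set $O\subset\cQ$, then $\overline{\cZ}=\cZ$ over $O$ by density, and $O$ misses $\cB$.

Now let $(v,W)\in\cZ$, and suppose the complex geodesic $\gamma_v$ is defined on a disc about $0$. The Jacobi tensor $E$ with initial data $(Id,W)$ is holomorphic on this disc and has determinant $e^{ht}\neq0$. So $W(t)=E'(t)E(t)^{-1}$ is holomorphic on the whole disc, however large $W$ may be. Therefore every local time $t$ map of the geodesic flow lifts to a biholomorphism between the parts of $\cZ$ lying over its domain and its range. The invariance of $\cB\cap\cQ$ follows from its characterization.
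\end{proof}

Let $\cD$ be the union of the components of $\cB$ of codimension one, other than $\overline{\cQ}\setminus\cQ$.

\begin{proof}[Proof of Proposition~\ref{prop:darboux}]
Let $v\in SM\setminus\cD$, and let $O\subset\cQ$ be a small coordinate ball about $v$ which meets $SM$ in a real ball. In $O$ the set $\cB$ has codimension at least two. So $O\setminus\cB$ is simply connected, and the covering $\cZ$ is trivial over it. Each sheet is the graph of a holomorphic map, which extends to $O$ by the Riemann extension theorem in codimension two. The set $\cB\cap SM$ has real codimension at least two in $O\cap SM$, so its complement there is connected and dense. The continuous section $U$ therefore agrees with a single sheet. Hence $U$ is analytic near $v$.

The image of $\cD$ under the finite map $\overline{\cQ}\rightarrow\PP(TM_\CC)$ is a hypersurface, possibly empty. Over a small polydisc in $M_\CC$ its ideal is generated by one homogeneous polynomial $p(x,v)$ in $v$ with holomorphic coefficients. This generator is unique up to a nowhere vanishing function of $x$.

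By Lemma~\ref{lem:cover} the geodesic flow preserves $\cD\cap\cQ$, and so by homogeneity it preserves the cone $\{p=0\}$. Hence $Xp=\lambda p$ for a holomorphic function $\lambda$, which must be linear in $v$. On real vectors $X\abs{p}^2=2\operatorname{Re}(\lambda)\abs{p}^2$.

Cover $M$ by such polydiscs, with generators $p_\alpha$, and choose a subordinate partition of unity $\chi_\alpha$ on $M$. Let $P_0=\prod_\alpha\abs{p_\alpha}^{2\chi_\alpha}$. Locally $P_0$ is $\abs{p_\alpha}^2$ times a positive smooth function on $M$, so it has all the required properties.
\end{proof}

\begin{lemma}
\label{lem:polynomial}
If $P_0$ is constant on each sphere $S_xM$, then $U(v)$ is a polynomial in $v$ with real analytic coefficients.
\end{lemma}

\begin{proof}
Let $p$ be a local generator, of degree $d$. For real $x$ we have $p\bar p=c(x)g(v,v)^d$, and $g(v,v)$ is irreducible since $n\geq 3$. If $d>0$, then $p$ vanishes on the null cone for all real $x$, and hence for all $x$. This is impossible, because the preimage of the null cone in $\overline{\cQ}$ is $\overline{\cQ}\setminus\cQ$. So $p$ is a function of $x$, and $Xp=\lambda p$ shows that it has no zeros. Thus $\cD$ is empty.

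The part of $\cQ$ over a small polydisc is simply connected. As in the previous proof, $U$ extends holomorphically to all of it, with graph in $\cZ$. For generic $x$ the graph over $\cQ_x$ is an irreducible component of the algebraic set $\cZ_x$, and it projects bijectively to the smooth affine variety $\cQ_x$. So $U$ is a polynomial on $S_xM$. By Baire's theorem the degrees are bounded for $x$ in some open set. The spherical harmonic components of $U$ are analytic in $x$, so the same bound holds on all of $M$.
\end{proof}

\section{A first integral}

We next remove the factor $\ell$ from Proposition~\ref{prop:darboux}.

\begin{proposition}
\label{prop:killing}
There is a function $f\in C^\infty(M)$ with $\ell=df$. The function $P=e^{-f}P_0$ is a Killing tensor, and $P(\nabla b)$ is constant for every Busemann function $b$.
\end{proposition}

We work on the flow invariant open set $\Omega=\{P_0\neq0\}\subset SM$, which has full Liouville measure. Let $\nv$ and $\nh$ be the vertical and horizontal gradients with values in $v^\bot$. They satisfy
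\begin{align*}
[X,\nv]=-\nh,\qquad [X,\nh]=R\nv,
\end{align*}
see~\cite{PSU15}. Put $u=\log P_0$, so that $Xu=\ell$, and define
\begin{align*}
Y=\nv u,\qquad Z=XY-UY,\qquad q=\ip{Z,Y}.
\end{align*}
The commutator formulas give
\begin{align}
\label{eq:Z}
Z=\nv\ell-\nh u-U\nv u
\end{align}
and $X^2Y+RY=F$, where $\ip{F(v),w}=d\ell(v,w)$. By the Riccati equation, $XZ+UZ=F$. We obtain a pointwise form of the Pestov identity:
\begin{align}
\label{eq:pestov}
Xq=\norm{Z}^2+Fu.
\end{align}
Here $F$ is viewed as a vertical vector field on $SM$. It is an infinitesimal rotation of each fiber, so it preserves the Liouville volume form $\mu$.

Integrating~\eqref{eq:pestov} formally gives $Z=0$. However $P_0$ may vanish along a real hypersurface, and then $Fu$ need not be integrable. The next lemma shows that the contributions from the two sides cancel. Fix a smooth function $\eta:\RR\rightarrow[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set
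\begin{align*}
\eta_\delta=\eta(u-\log\delta),\qquad \chi_N=\frac{1}{1+q^2/N^2}.
\end{align*}

\begin{lemma}
\label{lem:pv}
$\displaystyle\lim_{N\rightarrow\infty}\ \sup_{\delta>0}\ \abs{\int_{SM}\eta_\delta(1-\chi_N)(Fu)\,\mu}=0$.
\end{lemma}

\begin{proof}
Take a resolution of singularities of $\overline{\cZ}$ over a neighborhood of the compact set $\cG$ which is equivariant under conjugation (the canonical resolution of~\cite{BM97} has this property). Its real points over $\cG$ form a compact real analytic manifold $\Sigma$ of dimension $2n-1$. The projection $\tau:\Sigma\rightarrow SM$ and the map $U\circ\tau$ are analytic. Since $\cZ$ has exactly one real point over each point of $SM$, the map $\tau$ restricts to a diffeomorphism between open sets of full measure.

The field $Y$ does not change when $P_0$ is multiplied by a positive function on $M$. So $Y$ and $XY$ are meromorphic, and $q\circ\tau$ is meromorphic on $\Sigma$. After further blowing up~\cite{hironaka64,BM97}, we may cover $\Sigma$ by finitely many coordinate cubes centered at $0$ in which
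\begin{align*}
P_0\circ\tau=y^\alpha a_1,\qquad q\circ\tau=y^\beta a_2,\qquad \tau^*\mu=y^k a_3\,dy.
\end{align*}
Here $\alpha,\beta,k$ are integer multi-indices, $\alpha,k\geq0$, and the $a_j$ are smooth and nowhere zero on the closed cube. Cubes on which $q\circ\tau\equiv0$ contribute nothing and are ignored.

Since $(Fu)\mu=du\wedge\iota_F\mu$, we have
\begin{align*}
\tau^*\big((Fu)\mu\big)=\Big(c_0+\sum_i\frac{c_i}{y_i}\Big)dy,\qquad c_i\,dy=\alpha_i\,dy_i\wedge\tau^*\iota_F\mu\quad(i\geq1),
\end{align*}
with all $c_i$ smooth. Write $\kappa=\big(\eta_\delta(1-\chi_N)\big)\circ\tau$, and let $s$ be the sign of $y^ka_3$. Using a partition of unity, the integral in the lemma is a finite sum of terms
\begin{align*}
\int s\kappa\zeta c_0\,dy\qquad\text{and}\qquad\int s\kappa\zeta\,\frac{c_i}{y_i}\,dy,
\end{align*}
where $\zeta$ is smooth with compact support in a cube. As $N\rightarrow\infty$, $\sup_\delta\kappa\rightarrow0$ almost everywhere. By dominated convergence, this disposes of the first term, and also of the second if $c_i$ vanishes on $\{y_i=0\}$.

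Suppose $c_i$ does not vanish identically on $\{y_i=0\}$. We claim that $k_i$ is even. By the formula for $c_i$, the restriction of $\tau$ to this hyperplane is an immersion at some point where the other coordinates are nonzero. In suitable local coordinates near this point and its image,
\begin{align*}
\tau(y',y_i)=(y',z(y',y_i)),
\end{align*}
where $\partial z/\partial y_i$ is $y_i^{k_i}$ times a nonvanishing function. If $k_i$ were odd, then $\tau$ would be two-to-one on a nonempty open set. This proves the claim.

Thus $s$ is invariant under the reflection $\sigma$ that changes the sign of $y_i$. The functions $u\circ\tau$ and $\log\abs{q\circ\tau}$ change by $O(\abs{y_i})$ under $\sigma$. Also $\kappa$ is a Lipschitz function of these two quantities, with a constant independent of $\delta$ and $N$. Hence in
\begin{align*}
\int s\kappa\zeta\,\frac{c_i}{y_i}\,dy=\int_{y_i>0}s\,\frac{(\kappa\zeta c_i)(y)-(\kappa\zeta c_i)(\sigma y)}{y_i}\,dy
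\end{align*}
the integrand on the right is bounded independently of $\delta$ and $N$. Dominated convergence applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:killing}]
The function $\eta_\delta Fu$ is the derivative along $F$ of a smooth function on $SM$, so its integral is zero. Also $\chi_NXq=X\big(N\arctan(q/N)\big)$. Multiplying~\eqref{eq:pestov} by $\eta_\delta\chi_N$ and integrating by parts gives
\begin{align*}
\int\eta_\delta\chi_N\norm{Z}^2\mu=-\int N\arctan(q/N)\,\eta'(u-\log\delta)\,\ell\,\mu+\int\eta_\delta(1-\chi_N)(Fu)\,\mu.
\end{align*}
For fixed $N$ the first integrand on the right is bounded, and the measure of its support tends to zero with $\delta$. Let $\delta\rightarrow0$ and then $N\rightarrow\infty$. By Lemma~\ref{lem:pv} and Fatou's lemma, $Z=0$ on $\Omega$. Consequently $F=XZ+UZ=0$, that is, $d\ell=0$.

Write $\ell=df$ on $\wt M$, and let $b$ be a Busemann function. Since $\Hess b=U(\nabla b)$, equation~\eqref{eq:Z} and $Xu=\ell$ show that $d(u\circ\nabla b)=\ell$ wherever $P_0(\nabla b)\neq0$. So the continuous function $e^{-f}P_0(\nabla b)$ is locally constant where it is nonzero. It is therefore constant on $\wt M$.

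Choose $b$ for which this constant is positive. Since $P_0$ is bounded on $SM$, the function $f$ is bounded above. For $\gamma\in\Gamma$ the difference $f\circ\gamma-f$ is a constant, and applying all powers of $\gamma$ shows that this constant is zero. So $f$ descends to $M$, and $X(e^{-f}P_0)=0$.
\end{proof}

\section{Asymptotic geodesics}
\label{sec:parallel}

In this section we assume that $h=0$. Fix $c>0$ and let $K=\{P=c\}\subset SM$. By Propositions~\ref{prop:darboux} and~\ref{prop:killing}, $K$ is compact and $U$ is smooth near $K$. Further, $\nabla b_v$ takes its values in the lift of $K$ whenever $v$ does.

\subsection{Derivatives of Busemann functions}
Let $\cF$ be the bundle of pairs $\omega=(v,e)$, where $v\in K$ and $e=(e_1,\dots,e_m)$ is any basis of $v^\bot$. Lift $\omega$ to a point $x\in\wt M$. For small $s\in\RR^m$, let $v(s)$ be the unit vector in the direction of $v+\sum s_ie_i$.

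Along any curve $\alpha$, the field $w=\nabla b_{v(s)}$ solves the ordinary differential equation $\nabla_{\alpha'}w=U(w)\alpha'$, and it stays in the set where $U$ is smooth. So $b_{v(s)}(z)$ is smooth in $(s,z)$. Define functions on $\wt M$ by
\begin{align*}
b=b_v,\qquad \varphi_i=\left.\frac{\partial b_{v(s)}}{\partial s_i}\right|_{s=0},\qquad \psi_{ij}=-\left.\frac{\partial^2 b_{v(s)}}{\partial s_i\partial s_j}\right|_{s=0},\qquad G_{ij}=\ip{\nabla\varphi_i,\nabla\varphi_j}.
\end{align*}
Differentiating $\Delta b_{v(s)}=0$ and $\norm{\nabla b_{v(s)}}^2=1$ gives
\begin{align}
\label{eq:variation}
\Delta\varphi_i=0,\qquad \ip{\nabla\varphi_i,\nabla b}=0,\qquad \ip{\nabla\psi_{ij},\nabla b}=G_{ij}.
\end{align}

By Lemma~\ref{lem:basic}(2), the map $w\mapsto\nabla b_w(z)$ from $S_x\wt M$ to $S_z\wt M$ has an inverse of the same form. So it is a local diffeomorphism at $v$, and
\begin{align*}
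\omega_z=\big(\nabla b(z),(\nabla\varphi_1(z),\dots,\nabla\varphi_m(z))\big)
\end{align*}
defines a point of $\cF$, with $\omega_x=\omega$. The family of Busemann functions attached to $\omega_z$ differs from the one attached to $\omega$ by additive constants and a change of the parameter $s$ tangent to the identity. Therefore:
\begin{itemize}
\item[$(*)$] Replacing $\omega$ by $\omega_z$ changes $b$ and $\varphi$ by constants, leaves $G$ unchanged, and changes $\psi$ by an affine function of $\varphi$.
\end{itemize}

We regard $G$ also as the function on $\cF$ that gives the Gram matrix of $e$. Define a flow on $\cF$ by $\Phi_t\omega=\omega_{\gamma_v(t)}$. The second equation in~\eqref{eq:variation} implies $\nabla_{\nabla b}\nabla\varphi_i=-U\nabla\varphi_i$. Thus $\nabla\varphi_i(\gamma_v(t))=(E(t)^*)^{-1}e_i$, with $E$ as in~\eqref{eq:density}. Since $h=0$, the function $\det G$ is $\Phi$-invariant, and
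\begin{align}
\label{eq:density2}
\theta(v,r)=\det\int_0^rG(\Phi_t\omega)\,dt\qquad\text{when }\det G(\omega)=1.
\end{align}

The gradient of $\log\det G$ at $x$ does not depend on $e$, and it is continuous in $v\in K$. So by $(*)$ there is a constant $C_0$ such that for every $\omega$
\begin{align}
\label{eq:logdet}
\norm{\nabla\log\det G}\leq C_0\quad\text{on }\wt M.
\end{align}

\subsection{Charts on horospheres}
The map $\varphi=(\varphi_1,\dots,\varphi_m)$ is a local diffeomorphism from the horosphere $\{b=0\}$ to $\RR^m$, with $\varphi(x)=0$. Let $\rho(\omega)\in(0,\infty]$ be the radius of the largest open ball $B_\rho$ about $0$ on which $\varphi$ has a continuous right inverse $\sigma_\omega$ with $\sigma_\omega(0)=x$. This inverse is unique and smooth. A right inverse on a closed ball persists under small perturbations of $\omega$, so $\rho$ is lower semicontinuous. For $\abs{y}<\rho(\omega)$ put
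\begin{align*}
T_y\omega=\omega_{\sigma_\omega(y)}.
\end{align*}

The gradient flow of $b$ maps horospheres diffeomorphically onto horospheres and preserves $\varphi$. Hence $\rho$ is $\Phi$-invariant and $T_y\Phi_t=\Phi_tT_y$. Let $\Theta_\omega(t,y)$ be the image of $\sigma_\omega(y)$ under the time $t$ map of this gradient flow. Then $(b,\varphi)\circ\Theta_\omega$ is the identity, so $\Theta_\omega$ is an open embedding of $\RR\times B_\rho$ in $\wt M$. In these coordinates
\begin{align}
\label{eq:coords}
\norm{\nabla w}^2=(\partial_tw)^2+\sum_{i,j} G_{ij}\,\partial_iw\,\partial_jw,\qquad d\mathrm{vol}=(\det G)^{-1/2}\,dt\,dy,
\end{align}
where $G=G(T_y\Phi_t\omega)$.

\begin{proposition}
\label{prop:flat}
Suppose $\Phi$ has an ergodic invariant probability measure $\nu$ on $\{\det G=1\}$ with $\int\tr G\,d\nu<\infty$. Then $(M,g)$ is flat.
\end{proposition}

Fix such a measure. By ergodicity, $\rho$ equals a constant $\rho_0\in(0,\infty]$ almost everywhere. For each $y\in B_{\rho_0}$ the function $\det G\circ T_y$ is $\Phi$-invariant, and hence constant almost everywhere. By continuity in $y$, there is a smooth positive function $J$ on $B_{\rho_0}$ such that for almost every $\omega$
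\begin{align*}
\det G(T_y\omega)=J(y)^2\quad\text{for all }y\in B_{\rho_0}.
\end{align*}
Note that $J(0)=1$.

\begin{lemma}
\label{lem:affine}
The matrix $A(y)=\int G\circ T_y\,d\nu$ is finite, and it is an affine function of $y\in B_{\rho_0}$.
\end{lemma}

\begin{proof}
Suppose $\Psi$ is a measurable function on $\cF$ which is $C^1$ along almost every orbit, and that its derivative has integrable negative part. Then the derivative is integrable with mean zero. Indeed, by Birkhoff's theorem $(\Psi\circ\Phi_t-\Psi)/t$ converges almost everywhere to this mean, a priori in $(-\infty,\infty]$, while by invariance of $\nu$ it converges to zero in measure.

For $y\pm z\in B_{\rho_0}$ consider the second difference
\begin{align*}
\Psi(\omega)=\psi(\sigma_\omega(y+z))+\psi(\sigma_\omega(y-z))-2\psi(\sigma_\omega(y)).
\end{align*}
Affine functions of $\varphi$ cancel in this expression. So by $(*)$, $\Psi(\Phi_t\omega)$ is given by the same formula, with the same $\psi$ and with $\sigma_\omega$ replaced by $\Theta_\omega(t,\cdot)$. By~\eqref{eq:variation} the derivative of $\Psi$ along $\Phi$ is
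\begin{align*}
G\circ T_{y+z}+G\circ T_{y-z}-2\,G\circ T_y.
\end{align*}
The first two terms are positive definite. We evaluate on a fixed vector and apply the previous paragraph. If $A(y)$ is finite, it follows that $A(y\pm z)$ are finite and
\begin{align*}
A(y+z)+A(y-z)=2A(y).
\end{align*}
Taking $y=0$ gives $0\leq A\leq 2A(0)$ on $B_{\rho_0}$. So the identity holds for all $y$, and a bounded function satisfying it is affine.
\end{proof}

\begin{lemma}
\label{lem:complete}
$\rho_0=\infty$.
\end{lemma}

\begin{proof}
Suppose $\rho_0<\infty$. Since $A$ is affine and positive semidefinite on $B_{\rho_0}$,
\begin{align*}
A(y)\geq(1-\abs{y}/\rho_0)A(0),
\end{align*}
and $A(0)$ is positive definite. By~\eqref{eq:logdet} and~\eqref{eq:coords},
\begin{align*}
\sum_{i,j} G_{ij}(T_y\omega)\,\partial_i\log J\,\partial_j\log J\leq C_0^2/4.
\end{align*}
As $J$ does not depend on $\omega$, we may integrate and replace $G$ by $A$. Hence $\abs{d\log J}\leq C(1-\abs{y}/\rho_0)^{-1/2}$. This is integrable along radii, so $\log J$ is bounded on $B_{\rho_0}$.

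The set
\begin{align*}
\cF_0=\{\tr G\leq4\tr A(0),\ \det G\geq\inf J^2\}\subset\cF
\end{align*}
is therefore compact, and $\rho\geq\epsilon$ on $\cF_0$ for some $\epsilon>0$. For each $y\in B_{\rho_0}$, Markov's inequality shows that $T_y\omega\in\cF_0$ with probability at least $1/2$. The function $\rho\circ T_y$ is $\Phi$-invariant, so $\rho\circ T_y\geq\epsilon$ almost everywhere.

Choose $\omega$ with $\rho(\omega)=\rho_0$ for which this holds at every rational $y\in B_{\rho_0}$. For each such $y$, the map $\varphi$ has a right inverse on $y+B_\epsilon$ which agrees with $\sigma_\omega$ at $y$. The two then agree on the convex set $B_{\rho_0}\cap(y+B_\epsilon)$. If two of these balls meet, their intersection is convex and contains the midpoint of their centers, which lies in $B_{\rho_0}$. So the two inverses agree on the intersection. Together they extend $\sigma_\omega$ to $B_{\rho_0+\epsilon}$, a contradiction.
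\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By the two lemmas, $A$ is affine and positive semidefinite on all of $\RR^m$. Hence $A\equiv A(0)$.

In the coordinates~\eqref{eq:coords}, the equation $\Delta\varphi_j=0$ reads $\sum_i\partial_i(J^{-1}G_{ij})=0$. Pair this with a test function of $y$ at $t=0$ and integrate with respect to $\nu$. We obtain $\sum_iA_{ij}(0)\,\partial_iJ^{-1}=0$, so $J\equiv1$. Thus for almost every $\omega$, the map $\Theta_\omega$ is a volume preserving open embedding of $\RR^n$ in $\wt M$.

Fix a nonzero $\chi\in C_c^\infty(\RR^n)$. Define $w_\omega\in C_c^\infty(\wt M)$ by $w_\omega(\Theta_\omega(t,y))=\chi(t/L,y/L)$, extended by zero. Then $\int\abs{w_\omega}$ and $\int w_\omega^2$ are fixed positive multiples of $L^n$. The mean of $G(T_y\Phi_t\omega)$ is $A(0)$ for all $(t,y)$, so~\eqref{eq:coords} gives
\begin{align*}
\int_{\cF}\int_{\wt M}\norm{\nabla w_\omega}^2\,d\mathrm{vol}\,d\nu(\omega)= CL^{n-2}
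\end{align*}
with $C$ independent of $L$. So for each $L$ some $w_\omega$ satisfies the hypotheses of Lemma~\ref{lem:growth}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Propositions~\ref{prop:darboux} and~\ref{prop:killing}. By Lemma~\ref{lem:polynomial}, it remains to show that $P$ is constant on $SM$ under either additional hypothesis. This is clear if the geodesic flow is topologically transitive.

Suppose $h>0$. Let $a(r)$ and $V(r)$ be the volumes of the sphere $S_r$ and of the ball of radius $r$ about a point of $\wt M$. Since $\tr U_r\rightarrow h$ uniformly, we have $a'/a\rightarrow h$, and so $a/V\rightarrow h$. For every Busemann function $b$ the divergence theorem gives
\begin{align*}
\int_{S_r}\norm{\nabla b-\nabla r}^2=2\big(a(r)-hV(r)\big)=o(a(r)).
\end{align*}
Hence $\inf_{\wt M}\norm{\nabla b_v-\nabla b_w}=0$ for any $v,w\in S\wt M$. Now $P(\nabla b_v)\equiv P(v)$, $P(\nabla b_w)\equiv P(w)$, and $P$ is uniformly continuous. So $P(v)=P(w)$.
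\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We use the notation of Section~\ref{sec:parallel} with $c=P(v)$. Choose $r_k\rightarrow\infty$ with $\theta(v,r_k)\leq Cr_k^m$. A change of the basis $e$ acts on $G(\Phi_t\omega)$ by a congruence independent of $t$. So for each $k$ there is a point $\omega_k\in\cF$ over $v$ with $\det G(\omega_k)=1$ and
\begin{align*}
\frac{1}{r_k}\int_0^{r_k}G(\Phi_t\omega_k)\,dt=c_k\,Id
\end{align*}
for some $c_k>0$. By~\eqref{eq:density2}, $c_k^m\leq C$.

The function $\tr G$ is proper on $\{\det G=1\}$. Hence the uniform probability measures on the orbit segments $\{\Phi_t\omega_k:0\leq t\leq r_k\}$ are tight. Any weak limit is a $\Phi$-invariant probability measure for which $\tr G$ is integrable. The same is true of almost every ergodic component of the limit, and Proposition~\ref{prop:flat} shows that $(M,g)$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
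When $h=0$, take the set $\{P\neq0\}$ and apply Theorem~\ref{thm:main2}.

Suppose $h>0$ and $\theta(v,r)/\theta_h(r)$ does not tend to infinity for some $v$. By~\eqref{eq:density}, the integral $\int_0^\infty(E^*E)^{-1}dt$ converges. Its inverse is the difference of the unstable and stable Riccati solutions at $v$, so $v$ has rank one. An asymptotically harmonic manifold of rank one whose curvature tensor and its covariant derivative are bounded has Anosov geodesic flow~\cite{KP15}. A compact asymptotically harmonic manifold with Anosov geodesic flow is rank one locally symmetric by~\cite{FL92,BFL92,BCG95}, see~\cite[Theorem 3.6]{knieper12}.
\end{proof}

\end{document}
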